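\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\rs}{r_{\star}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Stability and bifurcation for ASD by integral identities]{On stability and bifurcation for axisymmetric surface diffusion by means of integral identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of LeCrone and Simonett on the stability, instability and bifurcation of cylinders under the periodic axisymmetric surface diffusion flow. Exponential stability for radii greater than one follows from an exact formula for the evolution of $\int r^3\,dx$ and Wirtinger's inequality. Instability follows by exhibiting nearby surfaces of equal volume and smaller area, and the bifurcating branches are read off from a linear ordinary differential equation. Neither spectral theory nor an abstract stability or bifurcation theorem is needed. The argument also gives nonlinear instability of the critical cylinder and of every unduloid.
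\end{abstract}
\maketitle

\section{Introduction}

This article concerns the behavior of the axisymmetric surface diffusion flow (ASD) near its periodic equilibria. That behavior was determined by LeCrone and Simonett \cite{LS13}, and our purpose is to obtain their results by a more direct route. We first recall the flow and the existing proofs, then describe the argument, and finally state the one result from parabolic theory on which it relies.

\subsection{The Surface Diffusion Flow}

A surface moves by surface diffusion if its normal velocity is the Laplace--Beltrami operator applied to its mean curvature. This law, due to Mullins \cite{Mul57}, conserves enclosed volume and decreases area. Well-posedness for $C^{2+\alpha}$ data and the stability of spheres were proved in \cite{EMS98}. Examples of finite-time pinch-off were constructed only recently \cite{Wh26}.

Proofs of stability for this flow are of two kinds. The first kind linearizes, locates the spectrum, and returns to the nonlinear problem through a center manifold or a principle of linearized stability such as \cite{PSZ09}. Cylinders are treated in this way in \cite{LS16, LS20}, which go beyond our setting by allowing non-axisymmetric and, in \cite{LS20}, rougher perturbations. The second kind estimates integrals of curvature and its derivatives along the flow; see \cite{EG97} for circles and \cite{AFJM19, DFM23} for strictly stable surfaces in flat tori. Our proof is also an energy argument, but the energy contains no derivatives.

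\subsection{Axisymmetric Surface Diffusion (ASD)}

Let $r>0$ be a function on $\T:=\R/2\pi\mathbb{Z}$ and rotate its graph about the $x$-axis. With $W:=\sqrt{1+r_x^2}$ and $\phi:=r_x/W$, the principal curvatures and the mean curvature of the resulting surface are
\[
\kappa_1=\frac1{rW},\qquad \kappa_2=-\phi_x=-\frac{r_{xx}}{W^3},\qquad H=\kappa_1+\kappa_2,
\]
and the flow takes the form
\begin{equation}\label{ASD}
r_t=G(r):=\frac1r\Big(\frac rW\,H_x\Big)_x,\qquad r(0)=r_0 .
\end{equation}
The principal results of \cite{LS13}, namely Theorems 4.9, 5.1, 6.2, 6.4 and 6.6 in the numbering of the arXiv version, say that
\begin{itemize}
\item[(a)] a cylinder of radius $\rs>1$ is exponentially stable,
\item[(b)] a cylinder of radius $\rs<1$ is unstable,
\item[(c)] branches of unduloids bifurcate subcritically at the radii $1/\ell$, $\ell\in\N$, and nowhere else, and they are unstable near the bifurcation points.
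\end{itemize}
The linear theory and a formal bifurcation analysis had been given in \cite{BBW98}. In \cite{LS13} the flow is first reduced to a manifold of constant volume and later lifted back. Then (a) is obtained from maximal regularity in exponentially weighted spaces on the half-line, (b) from spectral projections and a gap in the spectrum, and (c) from the Crandall--Rabinowitz theorem \cite{CR71} and eigenvalue perturbation.

We prove (a)--(c) in the same spaces and norms, without these tools and without using any result of \cite{LS13}. The well-posedness theory for arbitrary initial data, which \cite{LS13} derives from \cite{CS01}, is neither used nor reproved here. The local statement that we need is given in Section~\ref{Sec:Local} and proved in the appendix.

In Section~\ref{Sec:Equilibria} we list the equilibria using Kenmotsu's linear equation \cite{Ken80} and compute their volumes. The integrals involved are classical. Their monotonicity is also proved by Averkiou, del Pino and Musso \cite{ADM26}, where our formula for the derivative of the period appears.

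In Section~\ref{Sec:Stability} we prove (a). The key is the identity
\[
\frac{d}{dt}\int_\T\frac{r^3}{3}\,dx=\int_\T\Big(\frac{\phi^2}{r}-r\phi_x^2\Big)dx ,
\]
of which we know no earlier use. At fixed volume, $\int r^3$ exceeds its value at the cylinder by a quantity comparable to the squared $L_2$-distance from it. The threshold $\rs=1$ is then just the constant in Wirtinger's inequality.

In Section~\ref{Sec:Instability} we show, by the classical Lyapunov--LaSalle argument, that an equilibrium is unstable unless it locally minimizes area at fixed volume. A single family of competitors then gives (b), including the radius $\rs=1$, which \cite{LS13} does not cover.

In Section~\ref{Sec:Bifurcation} we prove (c) and the instability of all unduloids. The latter is indicated in \cite[Remark 6.7]{LS13} as a consequence of earlier work. That unduloids do not minimize area is well known \cite{Ath87, Vog87, RR92}; we verify it with one explicit test function.

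\medskip
Throughout, $\av f$ is the mean of a $2\pi$-periodic function and $\|f\|_{L_2}:=\av{f^2}^{1/2}$. For non-integer $s>0$, the little-H\"older space $h^s$ is the closure of $C^\infty(\T)$ in $C^s(\T)$. Its norm is $\|\cdot\|_s$ and its open balls are $\B_s(\cdot,\cdot)$. We fix
\[
\alpha\in(0,1),\qquad \mu\in[1/2,1],\qquad \sigma:=4\mu+\alpha\notin\mathbb{Z},
\]
and constants may depend on these numbers and on the equilibrium under study.

\subsection{Maximal Regularity}

For a Banach space $E$ and $\mu<1$, let $BU\!C_{1-\mu}(E)$ consist of the continuous maps $f:(0,2]\to E$ with $t^{1-\mu}f(t)\to0$ as $t\to0$, normed by $\sup t^{1-\mu}\|f(t)\|_E$. For $\mu=1$ let it be $C([0,2],E)$. Put
\[
\E_0:=BU\!C_{1-\mu}(h^\alpha),\qquad
\E_1:=\{v\in BU\!C_{1-\mu}(h^{4+\alpha})\cap C^1((0,2],h^\alpha): v_t\in\E_0\},
\]
with the natural norms. The following linear Schauder theorem goes back to Da Prato and Grisvard \cite{DPG79}. See \cite[Theorem 5.2]{LeC12} for the isomorphism and \cite[Theorem III.2.3.3]{Am95} for the embedding.

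\begin{thm}\label{Thm:Linear}
The space $\E_1$ embeds continuously in $C([0,2],h^\sigma)$. If $A=\sum_{k=0}^4b_k\partial_x^k$ has real coefficients $b_k\in h^\alpha$ and $b_4>0$, then $v\mapsto(v_t+Av,\,v(0))$ is an isomorphism from $\E_1$ onto $\E_0\times h^\sigma$.
\end{thm}

This concerns a bounded time interval and holds whatever the spectrum of $A$ may be, so it carries no information about stability.

\section{Well-Posedness Near Equilibria}\label{Sec:Local}

A \emph{solution} on $[0,T)$ is a positive function
\[
r\in C([0,T),h^{2+\alpha})\cap C((0,T),h^{4+\alpha})\cap C^1((0,T),h^\alpha)
\]
that satisfies \eqref{ASD} for $t>0$. An \emph{equilibrium} is a solution independent of $t$.

\begin{prop}[Existence and Uniqueness]\label{Prop:Local}\
\begin{enumerate}
\item[(a)] Two solutions with the same initial value agree wherever both are defined.
\item[(b)] For each equilibrium $\bar r$ there are $\varepsilon_0>0$ and $K\ge1$ such that every $r_0\in\B_\sigma(\bar r,\varepsilon_0)$ is the initial value of a solution $r\in\E_1$ on $[0,2)$. Any two of these solutions satisfy
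\[
t^{1-\mu}\|r(t)-\tilde r(t)\|_{4+\alpha}+\|r(t)-\tilde r(t)\|_\sigma\le K\|r_0-\tilde r_0\|_\sigma,\qquad 0<t<2 .
\]
\end{enumerate}
\end{prop}

We write $r(\cdot,r_0)$ for the maximal solution and $[0,t^+(r_0))$ for its interval of existence. Let $\varepsilon_0,K$ be the constants for $\mu=1/2$, and suppose that $r(t_0)$ and an equilibrium $\hat r$ both lie in $\B_{2+\alpha}(\bar r,\varepsilon_0)$. Restarting the flow at $t_0$ and using uniqueness, we find that $t^+\ge t_0+2$ and
\begin{equation}\label{Eqn:Restart}
\begin{aligned}
\|r(t_0+s)-\hat r\|_{2+\alpha}&\le K\|r(t_0)-\hat r\|_{2+\alpha},&&0\le s<2,\\
\|r(t_0+s)-\hat r\|_{4+\alpha}&\le K\|r(t_0)-\hat r\|_{2+\alpha},&&1\le s<2 .
\end{aligned}
\end{equation}

\section{The Equilibria of ASD}\label{Sec:Equilibria}

Let
\[
S(r):=\av{rW},\qquad R(r):=\av{r^2}^{1/2}.
\]
Thus $S$ is proportional to the area, and $R$ is the radius of the cylinder that encloses the same volume as $r$. An integration by parts gives $DS(r)h=\av{rHh}$. Since this involves no derivative of $h$, the chain rule applies along solutions, and
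\begin{equation}\label{Eqn:Lyapunov}
\frac d{dt}R(r)=0,\qquad \frac d{dt}S(r)=-\av{\frac rW\,H_x^2}.
\end{equation}
Hence the equilibria are the positive profiles on $\T$ with constant $H$. They are smooth, since they solve an ordinary differential equation.

For $|B|<1$ and $\tau\in\R$ put
\[
z:=1+Be^{-i\tau},\qquad m:=\operatorname{Re}z=1+B\cos\tau,\qquad
p(B):=\av{m/|z|},\qquad q(B):=\av{m|z|},
\]
the means being taken in $\tau$. For $\ell\in\N$, let $r_{\ell,B}$ be the function whose graph is
\begin{equation}\label{Eqn:Unduloid}
x=\frac1H\int_0^\tau\frac m{|z|}\,d\tau',\qquad r=\frac{|z|}H,\qquad\text{where } H=\ell\,p(B).
\end{equation}
It is even and $r_{\ell,0}=1/\ell$. For $B\neq0$ it has minimal period $2\pi/\ell$, and translation by $\pi/\ell$ turns it into $r_{\ell,-B}$. These are Delaunay's undulary curves, denoted $R(B,\ell)$ in \cite{LS13}.

\begin{thm}[Delaunay \cite{De41}, Kenmotsu \cite{Ken80}]\label{Thm:Equilibria}
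The nonconstant equilibria are the translates of the functions $r_{\ell,B}$ with $\ell\in\N$ and $0<|B|<1$. The even ones among them are the $r_{\ell,B}$ themselves.
\end{thm}

\begin{proof}
On the graph of any profile let $s$ be arc length, $\theta:=\arctan r_x$ and $Z:=re^{i\theta}$. From $r_s=\sin\theta$ and $\theta_s=-\kappa_2=r^{-1}\cos\theta-H$ we get
\begin{equation}\label{Eqn:Kenmotsu}
Z_s=i(1-HZ).
\end{equation}
At an equilibrium, $H=\av H=\av{\kappa_1}>0$. Translate so that $r_x(0)=0$, which is unnecessary if $r$ is even, and measure $s$ from $x=0$. Then $Z(0)$ is real, so $HZ=1+Be^{-iHs}$ with $B\in\R$. Since $\operatorname{Re}Z>0$ we have $|B|<1$. Now $r=|Z|$ and $x_s=\operatorname{Re}Z/|Z|$ give the parametrization in \eqref{Eqn:Unduloid}, with $\tau=Hs$. If $B\ne0$, the minimal period $2\pi p(B)/H$ must equal some $2\pi/\ell$.

Conversely, with $s=\tau/H$ the curve \eqref{Eqn:Unduloid} satisfies $x_s+ir_s=z/|z|$. So $s$ is arc length and $Z=z/H$, and \eqref{Eqn:Kenmotsu} shows that the mean curvature is the constant $H$.
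\end{proof}

\begin{lemma}\label{Lem:Volume}
We have $1/R(r_{\ell,B})=\ell\Lambda(B)$, where $\Lambda:=p^{3/2}q^{-1/2}$ is even, analytic, and strictly decreasing on $[0,1)$. Moreover,
\[
\Lambda(0)=1,\qquad \Lambda''(0)=-3/2,\qquad \Lambda\ge1/4 .
\]
In particular, up to translation there are only finitely many equilibria with a given value of $R$.
\end{lemma}

\begin{proof}
Changing variables from $x$ to $\tau$ gives $R^2=q/(H^2p)=q/(\ell^2p^3)$. Next,
\[
\partial_B|z|=\frac{B+\cos\tau}{|z|},\qquad \partial_\tau|z|=-\frac{B\sin\tau}{|z|},\qquad
m(B+\cos\tau)=|z|^2\cos\tau+B\sin^2\tau .
\]
Hence, integrating by parts in the last step,
\[
p'=-B\av{\frac{\sin^2\tau}{|z|^3}},\qquad
q'=\av{2|z|\cos\tau+\frac{B\sin^2\tau}{|z|}}=3B\av{\frac{\sin^2\tau}{|z|}} .
\]
Therefore
\[
\frac{\Lambda'}{\Lambda}=-\frac{3B}2\av{\frac{\sin^2\tau}{p|z|^3}+\frac{\sin^2\tau}{q|z|}},
\]
and this mean is positive and equals $1$ at $B=0$. From $|z|\le2$, $m>0$ and $\av m=1$ we get $p\ge1/2$ and $q\le2$, so $\Lambda\ge1/4$. Finally, $\ell\Lambda(B)=1/R$ forces $\ell\le4/R$ and has at most one solution $|B|$ for each $\ell$.
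\end{proof}

\section{Stability of Cylinders with Radius $\rs>1$}\label{Sec:Stability}

\subsection{The Cubic Moment}

Differentiating $\kappa_1$ gives the Codazzi relation
\begin{equation}\label{Eqn:Codazzi}
r(\kappa_1)_x=r_x(\kappa_2-\kappa_1),
\end{equation}
and so $rH_x=(r\kappa_2)_x-r_x\kappa_1=-(r\phi_x)_x-\phi/r$. Along a solution, two integrations by parts now yield
\begin{equation}\label{Eqn:Cubic}
\frac d{dt}\av{\frac{r^3}3}=\av{r\Big(\frac rWH_x\Big)_x}=-\av{\phi\,rH_x}=\av{\frac{\phi^2}r-r\phi_x^2}.
\end{equation}

\begin{lemma}\label{Lem:Decay}
Let $\rs>1$ and $0<\beta<1-\rs^{-2}$. There is $\delta>0$ such that any solution with $\|r(t)-\rs\|_{C^1}\le\delta$ on $[0,T]$ satisfies
\[
\|r(t)-R\|_{L_2}\le2e^{-\beta t}\|r_0-R\|_{L_2},\qquad 0\le t\le T,\quad R:=R(r_0).
\]
\end{lemma}

\begin{proof}
Put $v:=r-R$ and $r_\pm:=\rs\pm\delta$, so that $r$ and $R$ lie in $[r_-,r_+]$. Since $\av{r^2}=R^2$ for all $t$,
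\[
Y:=\tfrac13\av{r^3-R^3}=\tfrac16\av{v^2(2r+R)},\qquad\text{whence}\qquad
\tfrac12r_-\av{v^2}\le Y\le\tfrac12r_+\av{v^2}.
\]
Wirtinger's inequality $\av{f^2}\le\av{f_x^2}$ applies to the mean-zero functions $f=r_x$ and $f=r^2-R^2=v(r+R)$. It gives
\[
\av{r_x^2}\le\av{r_{xx}^2},\qquad r_-^2\av{v^2}\le r_+^2\av{r_x^2}.
\]
Let $c_\delta:=r_-(1+\delta^2)^{-3}-1/r_-$, which is positive for small $\delta$. By \eqref{Eqn:Cubic},
\[
Y'\le\frac{\av{r_x^2}}{r_-}-\frac{r_-\av{r_{xx}^2}}{(1+\delta^2)^3}\le-c_\delta\av{r_x^2}\le-\frac{2c_\delta r_-^2}{r_+^3}\,Y .
\]
The last coefficient tends to $2(1-\rs^{-2})$ as $\delta\to0$. Choose $\delta$ so that it exceeds $2\beta$ and so that $r_+\le4r_-$.
\end{proof}

\subsection{Exponential Stability}

It remains to pass from $L_2$ to the H\"older norms.

\begin{thm}[Exponential Stability]\label{Thm:Stability}
Let $\rs>1$ and $0<\omega<1-\rs^{-2}$. There are $\varepsilon,M>0$ such that for every $r_0\in\B_\sigma(\rs,\varepsilon)$ problem \eqref{ASD} has a unique global solution $r$. Its restriction to $[0,2]$ lies in $\E_1$, the radius $R:=R(r_0)$ satisfies $|R-\rs|<\varepsilon$, and
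\[
t^{1-\mu}\|r(t)-R\|_{4+\alpha}+\|r(t)-R\|_\sigma\le Me^{-\omega t}\|r_0-\rs\|_\sigma,\qquad t>0 .
\]
\end{thm}

\begin{proof}
Fix $\beta\in(\omega,1-\rs^{-2})$. Take $\delta$ from Lemma~\ref{Lem:Decay}, and $\varepsilon_0,K$ from \eqref{Eqn:Restart} with $\bar r=\rs$. Since $h^{4+\alpha}$ embeds compactly in $h^{2+\alpha}$, Ehrling's lemma provides $C\ge1$ with
\begin{equation}\label{Eqn:Ehrling}
\|f\|_{2+\alpha}\le\frac{e^{-\beta}}{2K}\|f\|_{4+\alpha}+C\|f\|_{L_2},\qquad f\in h^{4+\alpha}.
\end{equation}
Put $v:=r-R$ and $d:=\|r_0-\rs\|_{2+\alpha}$. Then $|R-\rs|\le\|r_0-\rs\|_\infty\le d$ and $\|v(0)\|_{2+\alpha}\le2d$. Choose $\varepsilon$ so small that Proposition~\ref{Prop:Local}(b) applies on $\B_\sigma(\rs,\varepsilon)$ and that $(8CK+1)d<\min\{\varepsilon_0,\delta\}$ on this ball.

\textbf{(i)} We claim that for all integers $n\ge0$,
\begin{equation}\label{Eqn:Induction}
n<t^+(r_0)\qquad\text{and}\qquad\|v(n)\|_{2+\alpha}\le8Ce^{-\beta n}d .
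\end{equation}
This holds for $n=0$. Suppose it holds for $0,\dots,n$. By \eqref{Eqn:Restart} with $\hat r=R$ and $t_0=0,\dots,n$, the solution exists on $[0,n+2)$ and satisfies $\|r(t)-\rs\|_{2+\alpha}\le(8CK+1)d<\delta$ there. So \eqref{Eqn:Ehrling}, \eqref{Eqn:Restart} and Lemma~\ref{Lem:Decay} give
\[
\|v(n+1)\|_{2+\alpha}\le\tfrac12e^{-\beta}\|v(n)\|_{2+\alpha}+4Ce^{-\beta(n+1)}d\le8Ce^{-\beta(n+1)}d .
\]

\textbf{(ii)} For $t\le1$ the asserted estimate is Proposition~\ref{Prop:Local}(b) with $\tilde r\equiv R$. For $t\ge1$ choose $n$ with $1\le t-n<2$. Then \eqref{Eqn:Restart} and \eqref{Eqn:Induction} give
\[
\|v(t)\|_{4+\alpha}\le8CKe^{2\beta}e^{-\beta t}d .
\]
This suffices, because $2+\alpha\le\sigma\le4+\alpha$ and $t^{1-\mu}e^{-(\beta-\omega)t}$ is bounded.
\end{proof}

\begin{remark}
This is \cite[Theorem 4.9]{LS13}, with $\eta=R-\rs$. Indeed, a global solution whose restriction to $[0,2]$ lies in $\E_1$ belongs to the class $C^1_{1-\mu}(\R_+,h^\alpha)\cap C_{1-\mu}(\R_+,h^{4+\alpha})$ used there.
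\end{remark}

\section{Instability of Cylinders with Radius $0<\rs\le1$}\label{Sec:Instability}

As in \cite[Theorem 5.1]{LS13}, an equilibrium $\bar r$ is called \emph{unstable in $h^\sigma$} if there are $\varepsilon>0$, initial values $r_n\to\bar r$ in $h^\sigma$, and times $t_n<t^+(r_n)$ such that $\|r(t_n,r_n)-\bar r\|_\sigma\ge\varepsilon$.

\begin{lemma}\label{Lem:Criterion}
Let $\bar r$ be an equilibrium. If $r_n\to\bar r$ in $h^{4+\alpha}$, with $R(r_n)=R(\bar r)$ and $S(r_n)<S(\bar r)$, then $\bar r$ is unstable in $h^\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Volume}, $S$ takes finitely many values on the equilibria with $R=R(\bar r)$. Since $S$ is continuous, there is a closed ball $U$ about $\bar r$ in $h^{2+\alpha}$ in which all such equilibria have $S=S(\bar r)$. We take its radius smaller than $\min\bar r$ and than the number $\varepsilon_0$ in \eqref{Eqn:Restart}. As $\sigma\ge2+\alpha$, it suffices to show that $r:=r(\cdot,r_n)$ leaves $U$ whenever $r_n\in U$.

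Suppose it does not. By \eqref{Eqn:Restart}, $r$ is then global, and bounded in $h^{4+\alpha}$ for $t\ge1$. Since $S\ge0$, \eqref{Eqn:Lyapunov} provides times $t_k\to\infty$ at which $\av{rH_x^2/W}\to0$. A subsequence of $r(t_k)$ converges in $C^4$ to some $r_\infty\in U$ with $H_x=0$. This is an equilibrium with $R(r_\infty)=R(\bar r)$ and $S(r_\infty)\le S(r_n)<S(\bar r)$, contrary to the choice of $U$.
\end{proof}

\begin{thm}[Instability]\label{Thm:Instability}
Every cylinder of radius $0<\rs\le1$ is unstable in $h^\sigma$.
\end{thm}

\begin{proof}
For small $\xi>0$ let $r:=\rs\sqrt{1+2\xi\cos x}$ and $a:=1+\xi\cos x$. Then $R(r)=\rs$, and since $\rs\le1$,
\[
(rW)^2=r^2+(rr_x)^2=\rs^2\big(1+2\xi\cos x+\rs^2\xi^2\sin^2x\big)\le\rs^2\big(a^2-\xi^2\cos2x\big).
\]
Using $\sqrt{a^2+b}\le a+b/(2a)$ and expanding $1/a$ in a geometric series, we obtain
\[
\frac{S(r)}{\rs}\le1-\frac{\xi^2}2\av{\frac{\cos2x}{a}}=1-\frac{\xi^4}8+O(\xi^5).
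\]
Thus $S(r)<\rs=S(\rs)$ for small $\xi$, and Lemma~\ref{Lem:Criterion} applies.
\end{proof}

\section{Bifurcation and Instability of Unduloids}\label{Sec:Bifurcation}

The bifurcation parameter of \cite{LS13} is the inverse radius $\lambda=1/R(r)$ of the cylinder of equal volume. By Lemma~\ref{Lem:Volume}, its value at $r_{\ell,B}$ is $\lambda_\ell(B):=\ell\Lambda(B)$.

\begin{thm}[Bifurcation]\label{Thm:Bifurcation}
Let $\ell\in\N$.
\begin{enumerate}
\item[(a)] The map $B\mapsto r_{\ell,B}$ is an analytic curve $(-1,1)\to h^{4+\alpha}$ of even equilibria. It leaves the cylinders at radius $1/\ell$ in a subcritical pitchfork:
\[
r_{\ell,B}=\frac{1+B\cos\ell x}{\ell}+O(B^2),\qquad
\lambda_\ell(0)=\ell,\quad\lambda_\ell'(0)=0,\quad\lambda_\ell''(0)=-\frac{3\ell}2 .
\]
\item[(b)] Given $b>0$, every nonconstant equilibrium sufficiently close to $1/\ell$ is a translate of some $r_{\ell,B}$ with $|B|<b$, and equals one if it is even. If $1/\rs\notin\N$, then all equilibria sufficiently close to $\rs$ are cylinders.
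\item[(c)] For all $0<|B|<1$, the equilibrium $r_{\ell,B}$ is unstable in $h^\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{(a)} In \eqref{Eqn:Unduloid}, $x$ is analytic in $(B,\tau)$ and $x_\tau>0$. So $r_{\ell,B}(x)$ is jointly analytic on $(-1,1)\times\T$, and Cauchy's estimates make the curve analytic in every $C^k(\T)$. Since $m/|z|$ and $p$ are $1+O(B^2)$, we have $\tau=\ell x+O(B^2)$. Together with $|z|=1+B\cos\tau+O(B^2)$, this gives the expansion. The values of $\lambda_\ell$ and its derivatives come from Lemma~\ref{Lem:Volume}.

\textbf{(b)} By Theorem~\ref{Thm:Equilibria}, it is enough to consider translates of $r_{\ell_n,B_n}$ converging uniformly to a constant $\rs>0$. The ratio of minimum to maximum is $(1-|B_n|)/(1+|B_n|)$, so $B_n\to0$. Also $\ell_n\Lambda(B_n)\to1/\rs$. Hence the integers $\ell_n$ are eventually equal to $1/\rs$.

\textbf{(c)} Let $r=r_{\ell,B}$, with constant mean curvature $H$. It is a critical point of $S-\frac H2R^2$, and the second variation of this functional is
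\[
Q(h)=\av{\frac r{W^3}h_x^2+2\phi hh_x-Hh^2}=\av{\frac r{W^3}h_x^2-\kappa_1h^2}.
\]
If $h$ is smooth and $\av{rh}=0$, then $r_\xi:=\sqrt{r^2+2\xi rh}=r+\xi h+O(\xi^2)$ has $R(r_\xi)=R(r)$. Consequently $S(r_\xi)=S(r)+\frac12\xi^2Q(h)+O(\xi^3)$. By Lemma~\ref{Lem:Criterion}, we need only find such an $h$ with $Q(h)<0$.

Let $g:=\kappa_2/\kappa_1=H/\kappa_1-1$, which does not vanish identically. By \eqref{Eqn:Codazzi}, and because $Hr=|z|$ and $Hr/W=m$,
\[
\frac r{W^3}\,g_x=Hr^2(2\kappa_1-H)\,\phi=(2m-|z|^2)\,\phi=(1-B^2)\,\phi .
\]
Multiply by $g_x$ and use $-\phi_x=\kappa_1g$. This gives
\[
\av{\frac r{W^3}g_x^2}=(1-B^2)\av{\kappa_1g^2},\qquad\text{while}\qquad\av{\kappa_1g}=-\av{\phi_x}=0 .
\]
Thus for every constant $c$,
\[
Q(g+c)=-B^2\av{\kappa_1g^2}-c^2\av{\kappa_1}<0 .
\]
The choice $c=-\av{rg}/\av r$ makes $h=g+c$ admissible.
\end{proof}

\begin{remark}
Theorems 6.2 and 6.4 of \cite{LS13} are phrased in terms of the mean-zero part $\rho$ of an even profile. Their bifurcation equation is
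\[
\mathcal G(\rho,\lambda):=G(r)-\av{G(r)}=0,\qquad r=\rho+\big(\lambda^{-2}-\av{\rho^2}\big)^{1/2}.
\]
Since $\av{rG(r)}=0$, its solutions are the even equilibria with $1/R=\lambda$. So parts (a) and (b) give the bifurcation statements of those theorems, with the branch $\rho_B:=r_{\ell,B}-\av{r_{\ell,B}}$.

Theorem 6.4 there also records the sign of the critical eigenvalue $\hat\mu(B)$ of $L_B:=D_1\mathcal G(\rho_B,\lambda_\ell(B))$, as a step toward instability. We did not need it, but it follows from (a) by the usual exchange-of-stability computation \cite{CR73}. We have $D_1\mathcal G(0,\lambda)=-\partial_x^2(\lambda^2+\partial_x^2)$. On even mean-zero functions, $\hat\mu(0)=0$ is therefore a simple isolated eigenvalue of $L_0$, with eigenvector $e=\ell^{-1}\cos\ell x$. Differentiating $\mathcal G=0$ along the branch gives
\[
L_B\,\partial_B\rho_B=-\lambda_\ell'(B)\,D_2\mathcal G(\rho_B,\lambda_\ell(B))=3\ell^4B^2e+O(B^3).
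\]
Pair this with the left eigenvector of $L_B$ for $\hat\mu(B)$, which depends smoothly on $B$, and use $\partial_B\rho_B=e+O(B)$. The result is $\hat\mu(B)=3\ell^4B^2+O(B^3)$, which is positive for small $B\neq0$.
\end{remark}

\section{Appendix}

The two arguments below are standard. The use of the inverse function theorem in spaces of maximal regularity follows \cite{DPG79, An90}.

\begin{proof}[Proof of Proposition~\ref{Prop:Local}]
\textbf{(a)} Put $u:=r^2$. For $\zeta\in C^2(\T)$, two integrations by parts give
\[
\tfrac12\av{\zeta u_t}=\av{\Big(\frac rW\zeta_x\Big)_xH}
=\av{\zeta_{xx}\Big(-\frac{u_{xx}}{2W^4}+k_1(u,u_x)\Big)+\zeta_x\,k_2(u,u_x,u_{xx})},
\]
where $k_1$, $k_2$ and $W=W(u,u_x)$ are smooth functions of their arguments for $u>0$. On a compact time interval, two solutions $u,\tilde u$ are bounded in $C^2$ and bounded away from zero. Subtracting their equations and taking $\zeta=w:=u-\tilde u$, we get, for some $c,C,C'>0$,
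\[
\frac d{dt}\av{w^2}\le-c\av{w_{xx}^2}+C\av{(|w|+|w_x|)(|w|+|w_x|+|w_{xx}|)}\le C'\av{w^2}.
\]
The last step uses $\|w_x\|_{L_2}^2\le\|w\|_{L_2}\|w_{xx}\|_{L_2}$ and Young's inequality. If $w(0)=0$, Gronwall's lemma gives $w\equiv0$.

\textbf{(b)} Carrying out the differentiations in \eqref{ASD} yields
\[
G(r)=-W^{-4}r_{xxxx}+f_1\,r_{xxx}+f_0,
\]
where $f_0,f_1$ are polynomials in $r$, $1/r$, $r_x$, $r_{xx}$ and $W^{-2}$. We have $\E_1\hookrightarrow C([0,2],h^{2+\alpha})$, and inversion is smooth in a Banach algebra. Hence $W^{-4},f_1,f_0$ are smooth maps from the open set $\mathbb U:=\{r\in\E_1:r>0\text{ on }[0,2]\times\T\}$ into the Banach algebra $C([0,2],h^\alpha)$. This algebra embeds in $\E_0$ and acts boundedly on it by multiplication. Therefore
\[
\Phi:\mathbb U\to\E_0\times h^\sigma,\qquad\Phi(r):=\big(r_t-G(r),\,r(0)\big)
\]
is smooth, and $\Phi(\bar r)=(0,\bar r)$. The operator $-DG(\bar r)$ has coefficients in $h^\alpha$ and leading coefficient $(1+\bar r_x^2)^{-2}>0$. So $D\Phi(\bar r)$ is an isomorphism by Theorem~\ref{Thm:Linear}, and $\Phi$ has a Lipschitz continuous local inverse. The solution is $r=\Phi^{-1}(0,r_0)$. The estimate follows from the Lipschitz bound in $\E_1$ and the embedding in Theorem~\ref{Thm:Linear}.
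\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJM19} E.~Acerbi, N.~Fusco, V.~Julin and M.~Morini, \emph{Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow}, J. Differential Geom. \textbf{113} (2019), 1--53.

\bibitem{Am95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{An90} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Ath87} M.~Athanassenas, \emph{A variational problem for constant mean curvature surfaces with free boundary}, J. Reine Angew. Math. \textbf{377} (1987), 97--107.

\bibitem{ADM26} A.~Averkiou, M.~del Pino and M.~Musso, \emph{An exact Delaunay flux identity for compact equilibria in the liquid drop model}, arXiv:2610.12689.

\bibitem{BBW98} A.~J. Bernoff, A.~L. Bertozzi and T.~P. Witelski, \emph{Axisymmetric surface diffusion: dynamics and stability of self-similar pinchoff}, J. Statist. Phys. \textbf{93} (1998), 725--776.

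\bibitem{CS01} Ph.~Cl\'ement and G.~Simonett, \emph{Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations}, J. Evol. Equ. \textbf{1} (2001), 39--67.

\bibitem{CR71} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{CR73} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues and linearized stability}, Arch. Rational Mech. Anal. \textbf{52} (1973), 161--180.

\bibitem{DPG79} G.~Da Prato and P.~Grisvard, \emph{Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 329--396.

\bibitem{De41} C.~Delaunay, \emph{Sur la surface de r\'evolution dont la courbure moyenne est constante}, J. Math. Pures Appl. \textbf{6} (1841), 309--320.

\bibitem{DFM23} A.~Diana, N.~Fusco and C.~Mantegazza, \emph{Stability for the surface diffusion flow}, arXiv:2304.04011.

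\bibitem{EG97} C.~M. Elliott and H.~Garcke, \emph{Existence results for diffusive surface motion laws}, Adv. Math. Sci. Appl. \textbf{7} (1997), 467--490.

\bibitem{EMS98} J.~Escher, U.~F. Mayer and G.~Simonett, \emph{The surface diffusion flow for immersed hypersurfaces}, SIAM J. Math. Anal. \textbf{29} (1998), 1419--1433.

\bibitem{Ken80} K.~Kenmotsu, \emph{Surfaces of revolution with prescribed mean curvature}, T\^ohoku Math. J. \textbf{32} (1980), 147--153.

\bibitem{LeC12} J.~LeCrone, \emph{Elliptic operators and maximal regularity on periodic little-H\"older spaces}, J. Evol. Equ. \textbf{12} (2012), 295--325; arXiv:1110.5692.

\bibitem{LS13} J.~LeCrone and G.~Simonett, \emph{On well-posedness, stability, and bifurcation for the axisymmetric surface diffusion flow}, SIAM J. Math. Anal. \textbf{45} (2013), 2834--2869; arXiv:1209.3998.

\bibitem{LS16} J.~LeCrone and G.~Simonett, \emph{On the flow of non-axisymmetric perturbations of cylinders via surface diffusion}, J. Differential Equations \textbf{260} (2016), 5510--5531; arXiv:1506.01006.

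\bibitem{LS20} J.~LeCrone and G.~Simonett, \emph{On quasilinear parabolic equations and continuous maximal regularity}, Evol. Equ. Control Theory \textbf{9} (2020), 61--86; arXiv:1808.01032.

\bibitem{Mul57} W.~W. Mullins, \emph{Theory of thermal grooving}, J. Appl. Phys. \textbf{28} (1957), 333--339.

\bibitem{PSZ09} J.~Pr\"uss, G.~Simonett and R.~Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations \textbf{246} (2009), 3902--3931.

\bibitem{RR92} M.~Ritor\'e and A.~Ros, \emph{Stable constant mean curvature tori and the isoperimetric problem in three space forms}, Comment. Math. Helv. \textbf{67} (1992), 293--305.

\bibitem{Vog87} T.~I. Vogel, \emph{Stability of a liquid drop trapped between two parallel planes}, SIAM J. Appl. Math. \textbf{47} (1987), 516--525.

\bibitem{Wh26} G.~Wheeler, \emph{Pinchoff by surface diffusion}, arXiv:2608.21882.

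\end{thebibliography}
\end{document}
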